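\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\la{\lambda}

\title{Log-concavity of exit probabilities via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chan--Pak--Panova theorem on log-concavity in planar
random walks, and show that the theorem fails for non-monotone boundaries.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{random walk} can be studied through its trajectories, or through its
\emph{Green function}, which records only the expected number of visits to each point.
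The second approach loses much information, but the loops of the walk cause it no
trouble: one linear equation accounts for all of them. The equation gives a
\emph{maximum principle}, by which a solution keeps its sign along some path to the
boundary. In the plane this is a strong restriction, since paths of opposite signs
cannot cross, see~$\S$\ref{ss:hist}.

In this note we apply this classical idea to a theorem of Chan, Pak and
Panova~\cite{CPP}. Call a set $\Ga\subset\rr^2$ \emph{vertically convex} if its
intersection with every vertical line is an interval, a point, or empty. The regions
in~\cite{CPP}, enclosed by two vertical intervals and two $x$-monotone lattice paths,
have this property. Put $e=(0,1)$. Transition probabilities $P(u,v)$ are called
\emph{$y$-invariant} if $P(u+e,v+e)=P(u,v)$ for all $u,v$. Some of them may be zero,
and no symmetry is assumed.

\begin{thm}[{Chan--Pak--Panova \cite[Thms~1 and~7]{CPP}}]\label{t:main}
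Let $m\ge1$ be an integer, and let $\Ga\subset[0,m]\times\rr$ be a compact vertically
convex set containing the origin~$O$. Run a nearest neighbor random walk on~$\zz^2$
from~$O$, with $y$-invariant transition probabilities. Kill it when it attempts a step
along an edge not contained in~$\Ga$, and stop it when it reaches the line $x=m$.
Then the probabilities $p(k)$ of stopping at $(m,k)$ satisfy
$$
p(k)^2\,\ge\,p(k+1)\,p(k-1)\qquad\text{for all }\ k\in\zz.
$$
\end{thm}

The original proof constructs an injection on pairs of trajectories. To make it
invertible in the presence of loops, it uses loop-erased walks and a theorem of
Fomin~\cite{Fom}. We instead subtract from the Green function a multiple of its
vertical translate. A failure of log-concavity then produces a positive path and a
negative path which have to cross.

The proof is self-contained. It also isolates the role of vertical convexity, and
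Section~\ref{sec:ex} gives the counterexample for non-monotone boundaries that was
asked for in~\cite[$\S$4.5]{CPP}.

\section{Proof of Theorem~\ref{t:main}}\label{sec:proof}

We may assume that $p$ is not identically zero. Then steps to the right have positive
probability in each of the columns $0,\dots,m-1$. From any position, the walk therefore
ends within $m$ steps with probability bounded away from zero, so its expected lifetime
is finite.

It is convenient to start one step earlier. Add to $\Ga$ the edge from $S=(-1,0)$
to~$O$, which keeps $\Ga$ vertically convex, and start the walk at~$S$. Let the walk
always step right from column~$-1$, and set $P(u,v)=0$ whenever $v$ is in column~$-1$
or $u$ is in column~$m$. This does not change~$p$. The new $P$ is $y$-invariant and
satisfies $\sum_v P(u,v)\le1$.

Let $g(v)$ be the expected number of visits to $v\in\zz^2$, so that $g(m,k)=p(k)$.
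For a constant $\la>0$ to be chosen later, put
$$
\Ga':=\Ga+e\qquad\text{and}\qquad g'(v):=\la\,g(v-e).
$$
Write $uv$ for the lattice edge between neighbors $u$ and~$v$. Neither $S$ nor $S+e$
lies in $\Ga\cap\Ga'$. Sorting the visits by the preceding step and using
$y$-invariance, we get, for every lattice point $v\in\Ga\cap\Ga'$,
\begin{equation}\label{eq:green}
g(v)=\sum_{u:\ uv\subset\Ga}g(u)\,P(u,v),\qquad
g'(v)=\sum_{u:\ uv\subset\Ga'}g'(u)\,P(u,v).
\end{equation}

\begin{lemma}[Maximum principle]\label{l:max}
Let $A\in\Ga\cap\Ga'$ be a lattice point on the line $x=m$ with $g(A)>g'(A)$.
Then some lattice path in $\Ga\cap\Ga'$, possibly of length zero, with $g>g'$ at all
its vertices, leads from $A$ to an endpoint of an edge contained in $\Ga$ but not
in~$\Ga'$. The same holds with $(\Ga,g)$ and $(\Ga',g')$ interchanged.
\end{lemma}

\begin{proof}
Let $f=g-g'$. Let $C$ be the finite set of lattice points that can be reached from $A$
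by a lattice path in $\Ga\cap\Ga'$ with $f>0$ at all its vertices. Suppose that every
edge of $\Ga$ with an endpoint in $C$ lies in~$\Ga'$. Then for $v\in C$ we have
$$
f(v)\ \le\sum_{u:\ uv\subset\Ga\cap\Ga'}f(u)\,P(u,v)\ \le\ \sum_{u\in C}f(u)\,P(u,v).
$$
The first inequality follows from~\eqref{eq:green} and $g'\ge0$. The second holds
because each $u$ in the middle sum either lies in $C$ or has $f(u)\le0$. Now sum over
$v\in C$. Since $\sum_vP(u,v)\le1$ and $P(A,\cdot)=0$, we obtain
$$
\sum_{v\in C}f(v)\ \le\sum_{u\in C\setminus\{A\}}f(u),
$$
which contradicts $f(A)>0$. The argument is symmetric in $(\Ga,g)$ and $(\Ga',g')$.
\end{proof}

We also need a standard fact about the plane. Its proof is recalled at the end of the
section.

\begin{lemma}\label{l:cross}
Let $A$ lie above $B$ on the line $x=m$. Let $\ga$ and $\ga'$ be polygonal curves in the
half-plane $x\le m$ starting at $A$ and~$B$, respectively. If $\ga$ ends with a vertical
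ray going down and $\ga'$ ends with a vertical ray going up, then they intersect.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $p(k)^2<p(k+1)\,p(k-1)$, and put
$$
A=(m,k+1),\qquad B=(m,k),\qquad \la=\sqrt{p(k+1)/p(k-1)}.
$$
Both points $(m,k\pm1)$ lie in~$\Ga$, so $A,B\in\Ga\cap\Ga'$ by vertical convexity.
By the choice of~$\la$,
$$
g(A)=p(k+1)>\la\,p(k)=g'(A)\qquad\text{and}\qquad g(B)=p(k)<\la\,p(k-1)=g'(B).
$$
Lemma~\ref{l:max} gives a path from $A$ with $g>g'$ and a path from $B$ with $g<g'$.
They have no common vertex, so they are disjoint. Extend the first along the edge given
by the lemma to an interior point $E\in\Ga\setminus\Ga'$ of that edge, which exists
since $\Ga'$ is closed. Extend the second in the same way to a point
$F\in\Ga'\setminus\Ga$. These two edges are distinct and belong to neither path, so we
obtain disjoint curves
$$
\xi:A\to E\ \text{ in }\ \Ga\qquad\text{and}\qquad \xi':B\to F\ \text{ in }\ \Ga'.
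$$

A vertical line which meets $\Ga$ in $[a,b]$ meets $\Ga'$ in $[a+1,b+1]$. Hence the ray
going down from $E$ misses $\Ga'\supset\xi'$, and the ray going up from $F$ misses
$\Ga\supset\xi$. The rays also miss each other, since otherwise the first would contain
$F\in\Ga'$. Attaching them to $\xi$ and $\xi'$ gives two disjoint curves, contrary to
Lemma~\ref{l:cross}.
\end{proof}

\begin{rem}
One may also view the region as a finite set $V\subset\zz^2$ whose columns are
intervals, and kill the walk only when it steps to a point outside~$V$.
Theorem~\ref{t:main} covers this convention too: let $\Ga$ be the union of $V$ and of
all edges and unit squares whose vertices all lie in~$V$.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{l:cross}]
Suppose that the curves are disjoint. Follow $\ga$ from $A$ to a point of its final ray
which is lower than all of~$\ga'$. Then go right to the line $x=m+1$, up to the height
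of~$A$, and left to~$A$. This closed curve misses~$\ga'$, so it has the same winding
number around all points of~$\ga'$. Far up on~$\ga'$ this number is~$0$. At $B$ it
is~$\pm1$, since the horizontal ray going right from $B$ crosses the closed curve
exactly once. This is a contradiction.
\end{proof}

\section{Small example and the role of the boundary}\label{sec:ex}

Vertical convexity cannot be weakened to simple connectivity. Take $m=2$ and the
rectangle with a notch
$$
\Ga\,=\,\bigl([0,2]\times[0,4]\bigr)\setminus\bigl([0,1)\times(1,3)\bigr).
$$
It is enclosed by the vertical intervals $\{0\}\times[0,1]$ and $\{2\}\times[0,4]$,
the bottom side, and the path
$$
(0,1)\to(1,1)\to(1,3)\to(0,3)\to(0,4)\to(2,4),
$$
which makes a single step to the left. For the simple random walk from~$O$, the values
of $492\,g(x,y)$ are
$$
\begin{array}{c|ccccc}
 & y=0 & y=1 & y=2 & y=3 & y=4\\ \hline
x=0 & 575 & 166 & 0 & 2 & 1\\
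x=1 & 166 & 89 & 24 & 7 & 2
\end{array}
$$
Indeed, every entry at a point of $\Ga$ is a quarter of the sum of the adjacent entries,
with $492$ added at the origin, and these equations determine~$g$. Since
$p(k)=g(1,k)/4$ and $24^2=576<623=7\cdot89$, we have
$$
p(2)^2\,<\,p(3)\,p(1).
$$

The proof above, with $k=2$, breaks down only in its last paragraph. We can take $\xi$
to be the horizontal segment from $(2,3)$ to $E=(\frac12,3)$, and $\xi'$ the one from
$(2,2)$ to $F=(\frac12,2)$. They are disjoint, but $E$ lies directly above~$F$, and the
two rays collide in the notch.

\section{Generalizations and applications}\label{sec:gen}

The same proof covers the other lattices and the infinite regions considered
in~\cite[$\S$4]{CPP}.

\subsection{Periodic planar graphs}
Let $G$ be a graph drawn without crossings in the strip $0\le x\le m$, with straight
edges and with finitely many vertices in every bounded set. Assume that $O$ is a vertex,
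and that $G$ is invariant under translation by $e=(0,h)$ for some $h>0$. Let
$P(u,v)\ge0$ be supported on the edges of~$G$, invariant under this translation, and
such that $\sum_vP(u,v)\le1$. With the remaining probability, the walk is killed.

\begin{thm}\label{t:gen}
Let $\Ga\subset[0,m]\times\rr$ be a closed vertically convex set containing~$O$, possibly
unbounded. Run this walk on $G$ from~$O$, killed and stopped as in
Theorem~\ref{t:main}. For a vertex $Z$ on the line $x=m$, let $p(Z)$ be the probability
of stopping at~$Z$. Then $p(Z)^2\ge p(Z+e)\,p(Z-e)$.
\end{thm}

\begin{proof}
Replace $\Ga$ by $\Ga\cap\{|y|\le n\}$ and $P$ by $(1-\frac1n)P$. The region is now
compact and the expected lifetime is finite. Add the edge $SO$ and its translates
to~$G$. The rest of Section~\ref{sec:proof} applies with $G$ in place of~$\zz^2$, since
it uses only that the graph is invariant under translation by~$e$, has no crossings,
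and has finitely many vertices in~$\Ga$. As $n\to\infty$, the stopping probabilities
tend to the original ones by monotone convergence.
\end{proof}

This includes walks on the triangular and square--octagon lattices, and walks in
infinite strips.

\subsection{Counting lattice paths}
Let $G$ have as vertices the lattice points of the strip with even coordinate sum, with
steps $(1,\pm1)$ and $(2,0)$, and let $h=2$. Give each diagonal step
probability~$\frac13$ and the long step probability~$\frac19$. Every path from $O$ to
the line $x=m$ then has probability~$3^{-m}$. By Theorem~\ref{t:gen}, the numbers $N(k)$
of such \emph{Schr\"oder paths} from $O$ to $(m,k)$ inside $\Ga$ satisfy
$N(k)^2\ge N(k+2)\,N(k-2)$. Giving the long step probability zero yields the same
inequality for \emph{Dyck paths}, cf.~\cite[$\S$4.4]{CPP}.

\section{Final remarks}\label{sec:finrem}

\subsection{}
The proof in~\cite{CPP} is the only earlier proof of Theorem~\ref{t:main} that we know.
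We have kept two of its ideas: translating the picture vertically, and forcing two paths
to meet between the upper boundary and the translated lower boundary. There the paths
are trajectories of the walk, and their tails must be exchanged in a reversible way.
Here their meeting is already a contradiction. Thus Lemma~\ref{l:max} replaces the
construction of the injection, the construction of its inverse, and the appeal
to~\cite{Fom}.

\subsection{}\label{ss:hist}
The tools used here are old. Following the signs of a harmonic function to the boundary
of a planar domain goes back at least to Kneser's proof~\cite{Kne} of the
Rad\'o--Kneser--Choquet theorem. Closest to our argument is the \emph{alternating
property} of Dirichlet-to-Neumann maps, see Curtis, Mooers and Morrow~\cite{CMM} for
planar networks, and Ingerman and Morrow~\cite{IM} for planar domains. The related total
positivity results were the motivation for~\cite{Fom}. Comparing a solution with its own
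translate is the idea of the \emph{sliding method} of Berestycki and
Nirenberg~\cite{BN}. Testing log-concavity by the signs of $p(k)-\la\,p(k-1)$ is standard
in total positivity, see~\cite{Kar}.

\subsection{}
The injection in~\cite[Lemma~2]{CPP} carries more information than the theorem. It
preserves the numbers of steps in each column, and so gives a coefficientwise inequality
between generating functions. We do not reprove this refinement.

\subsection{}
When the whole domain is translation invariant, the shape of the exit distribution can
be studied by complex analysis. In this setting Wszo{\l}a~\cite{Wsz} and
Kwa\'snicki~\cite{Kwa} proved that it is \emph{bell-shaped} for certain lattice walks,
and weakly bell-shaped for diffusions, respectively. Their results include half-planes,
where log-concavity can fail.

\begin{thebibliography}{CMM}

\bibitem[BN]{BN}
H.~Berestycki and L.~Nirenberg,
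On the method of moving planes and the sliding method,
\emph{Bol. Soc. Brasil. Mat.}~\textbf{22} (1991), 1--37.

\bibitem[CPP]{CPP}
S.~H.~Chan, I.~Pak and G.~Panova,
Log-concavity in planar random walks,
\emph{Combinatorica}~\textbf{42} (2022), suppl.~1, 1011--1026.
Numbering refers to arXiv:2106.10640.

\bibitem[CMM]{CMM}
E.~Curtis, E.~Mooers and J.~Morrow,
Finding the conductors in circular networks from boundary measurements,
\emph{RAIRO Mod\'el. Math. Anal. Num\'er.}~\textbf{28} (1994), 781--814.

\bibitem[Fom]{Fom}
S.~Fomin,
Loop-erased walks and total positivity,
\emph{Trans. Amer. Math. Soc.}~\textbf{353} (2001), 3563--3583.

\bibitem[IM]{IM}
D.~Ingerman and J.~A.~Morrow,
On a characterization of the kernel of the Dirichlet-to-Neumann map for a planar region,
\emph{SIAM J. Math. Anal.}~\textbf{29} (1998), 106--115.

\bibitem[Kar]{Kar}
S.~Karlin,
\emph{Total positivity}, Vol.~I, Stanford Univ. Press, Stanford, CA, 1968.

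\bibitem[Kne]{Kne}
H.~Kneser,
L\"osung der Aufgabe~41,
\emph{Jahresber. Deutsch. Math.-Verein.}~\textbf{35} (1926), 123--124.

\bibitem[Kwa]{Kwa}
M.~Kwa\'snicki,
Poisson kernels on the half-plane are bell-shaped,
\emph{Bull. London Math. Soc.}~\textbf{58} (2026), e70303.

\bibitem[Wsz]{Wsz}
J.~Wszo{\l}a,
First passage locations for two-dimensional lattice random walks and the bell-shape,
arXiv:2501.14393.

\end{thebibliography}

\end{document}
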